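\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Noether--Lefschetz theorem for abelian schemes]
{Noether--Lefschetz theorem for abelian schemes with bounded conductor}
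\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general curve of large degree in a smooth projective surface of
characteristic $p$, every abelian scheme of bounded dimension comes from the
surface, up to isogenies, powers and finite coverings. Wild ramification along
a divisor is allowed if the conductor is bounded. The main step is a height
inequality in which the genus of the curve is replaced by its degree.
\end{abstract}

\maketitle

\section{Statement of results}

A smooth projective variety $X$ of dimension at least three has the same local
systems as any smooth ample divisor $C\subset X$, see \cite{SGA2}. If $X$ is a
surface, then
\[
\pi_1(C)\longrightarrow \pi_1(X)
\]
usually has a large kernel. The non-abelian Noether--Lefschetz problem asks
whether the Lefschetz theorem survives for local systems of geometric origin,
when $C$ is general and its degree is large compared with the rank. Local
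systems with finite monodromy are of geometric origin, so the most one can
expect is that the kernel acts through a finite group. We prove this in
characteristic $p$ for the Tate modules of abelian schemes, and we allow wild
ramification along a divisor.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$
be a smooth projective connected surface over $k$ with a very ample divisor
$H$. Let $S_d\subset |dH|$ be the open set of smooth curves and put
$N_d=\dim|dH|$. The letter $\Omega$ always denotes an algebraically closed
field containing $k$. For $C\in S_d(\Omega)$ and an abelian variety $A$ over
$\Omega(C)$, we write $f(A)$ for the degree of its conductor and $h(A)$ for its
stable height. Both are recalled in Section~\ref{review}. Fix a dense open
subset $U\subset X$.

\begin{defi}\label{def.comes}
An abelian scheme $A$ over $C\cap U$ {\em comes from $U$} if there are a
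connected finite \'etale covering $Y\to U_\Omega$, an abelian scheme $B$ over
the complement $Y^\circ\subset Y$ of finitely many closed points, and a
geometric point $\eta$ of $Y^\circ$ above the generic point of $C$, such that
$B_\eta$ is isogenous to a positive power of $A_\eta$.
\end{defi}

\begin{theo}\label{thm.main}
Fix integers $g,m\ge1$. For every sufficiently large $d$ there is a closed
subset $\Sigma_d\subset S_d$ of codimension $>d/3$ with the following property.
If $C\in S_d(\Omega)$ does not lie in $\Sigma_d$, then every abelian scheme $A$
of relative dimension $g$ over $C\cap U$ with $f(A)\le md$ comes from $U$.
\end{theo}

The condition on $f(A)$ is empty for $U=X$. It holds with a suitable $m$ if the
conductor is bounded by the restriction to $C$ of a fixed divisor on $X$. This
is automatic for $p>2g+1$, because $A$ is then tamely ramified \cite{ST}. Since
$\Sigma_d$ is closed, the theorem has content even for
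$k=\Omega=\overline{\bF}_p$.

\begin{coro}\label{coro.mono}
Let $C$ and $A$ be as in Theorem~\ref{thm.main}, and let $\ell\ne p$ be a prime.
\begin{itemize}
\item[(1)] The kernel of $\pi_1(C\cap U)\to\pi_1(U_\Omega)$ acts on $V_\ell A$
through a finite group.
\item[(2)] If $U=X$ and $\pi_1(X)$ is finite, for instance if $X=\bP^2$, then
$A$ becomes isogenous to a constant abelian variety over a finite extension of
$\Omega(C)$.
\end{itemize}
\end{coro}

\begin{proof}
Take $\eta$ as base point. By purity $V_\ell B$ is a representation of
$\pi_1(Y)\subset\pi_1(U_\Omega)$. The isogeny in Definition~\ref{def.comes} is
defined over a finite extension of $\Omega(C)$. So $V_\ell B$ and a sum of
copies of $V_\ell A$ are isomorphic as representations of an open subgroup of
$\pi_1(C\cap U)$. This gives (1). In case (2), all of $A[\ell^\infty]$ becomes
rational over a finite extension of $\Omega(C)$. By the Lang--N\'eron theorem,
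$A$ is then isogenous to its trace over $\Omega$.
\end{proof}

Theorem~\ref{thm.main} rests on a height inequality which is valid for all
smooth curves in $|dH|$. For an algebraically closed field $k_1$ with
$k\subset k_1\subset\Omega$, let $k_1([C])$ be the field generated by the
coordinates of the point $[C]\in|dH|$. We call
\[
\delta(C/k_1)=N_d-\trdeg\big(k_1([C])/k_1\big)
\]
the {\em defect} of $C$ over $k_1$. It is the codimension of the closure of
$[C]$ in $|dH|_{k_1}$, and
\begin{equation}\label{eq.defect}
\delta(C/k_1)\le\delta(C/k)+\trdeg(k_1/k).
\end{equation}

\begin{theo}\label{thm.height}
There is a constant $\kappa$, depending only on $X$, $H$ and $g$, with the
following property. For $d\ge1$ and $C\in S_d(\Omega)$, every abelian variety
$A$ of dimension $g$ over $\Omega(C)$ has an isogeny of $p$-power degree to an
abelian variety $A_1$ with
\[
h(A_1)\le\kappa\,\big(d+\delta(C/k)+f(A)\big).
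\]
\end{theo}

The classical bounds, such as that of Faltings in characteristic zero
\cite{Fa}, involve the genus of $C$, which grows like $d^2$. In characteristic
$p$, finiteness up to $p$-power isogeny over a fixed curve is due to Bakker,
Shankar and Tsimerman \cite{BST}. The isogeny cannot be omitted: the pullbacks
to $C$ of Moret-Bailly's family over $\bP^1$ \cite{MB1} have conductor zero and
unbounded height.

Litt \cite{Li} extends abelian schemes from ample divisors in characteristic
zero when $\dim X\ge3$. Krishnamoorthy and P\'al \cite{KP} extend them from a
curve in characteristic $p$, assuming that the $p$-divisible group extends.
For curves of large degree on complex surfaces, the monodromy action on local
systems was studied by Katzarkov, Pantev and Simpson \cite{KPS}. Landesman and
Litt \cite{LL} proved that a very general complex curve of genus $\gamma$
carries no non-isotrivial abelian scheme of relative dimension less than
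$\sqrt{\gamma+1}$. We use their idea, found also in \cite{BHH}, of testing a
Harder--Narasimhan filtration against deformations of the curve. The technique
of taking the degree large relative to a bound on wild ramification is used for
abelian coverings by Kerz and Saito \cite{KS}.

Our proof needs an algebraic moduli space. It does not settle the problem for
other local systems of geometric origin, including summands of small rank in
abelian schemes of unbounded dimension.

\section{Review of conductors, heights and slopes}\label{review}

Fix a prime $\ell\ge3$ different from $p$, and put
$n_g=\#\mathrm{GL}_{2g}(\bF_\ell)$. A superscript $(p^e)$ denotes pullback by
the $e$-th power of the absolute Frobenius.

We start with conductors. Let $C$ be a smooth projective connected curve over
$\Omega$ and $A$ an abelian variety of dimension $g$ over $\Omega(C)$. For
$x\in C$ let $f_x$ be the codimension of the inertia invariants in $V_\ell A$
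plus the Swan conductor of $A[\ell]$. Then $f(A)=\sum_xf_x$. This is an isogeny
invariant, and $f_x>0$ exactly on the set $Z$ of points of bad reduction
\cite{ST}.

Let $\pi:C'\to C$ be the Galois covering with function field
$\Omega(C)(A[\ell])$. It is \'etale outside $Z$ and has degree $n\le n_g$. Let
$R$ be its different. At a point above $x\in Z$, let $e_x$ be the ramification
index, $r_x$ the multiplicity of $R$, and $u_x$ the largest break in the upper
numbering, with $u_x=0$ in the tame case. We have $u_x\le r_x\le e_x(1+u_x)$ by
\cite[Ch.~IV]{Se}. Since the Galois group acts faithfully on $A[\ell]$, we also
have $1+u_x\le f_x\le2g(1+u_x)$. Therefore
\begin{equation}\label{eq.cond}
r_x\le e_xf_x,\qquad \deg R\le nf(A),\qquad f(A)\le2g\,(\#Z+\deg R).
\end{equation}

\medbreak

We turn to heights. Let $C'$ now be a smooth projective geometrically connected
curve over any field $K\supset k$, with function field $L'$. Let $A$ be an
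abelian variety over $L'$ whose $\ell$-torsion is rational. It extends uniquely
to a semi-abelian scheme over $C'$, and homomorphisms extend as well. We write
$\Lie A$ for the Lie algebra of this extension and $\omega_A$ for the dual
vector bundle. In the situation of the previous paragraph the stable height is
$h(A)=\deg(\omega_A)/n$. We need four standard facts.

\begin{itemize}
\item[(H1)] One has $\deg\omega_A=\deg\omega_{A^\vee}\ge0$, see
\cite[IX.2.4]{MB2} and \cite[V.2]{FC}.

\item[(H2)] For an abelian variety $A$ over any field,
$A^\sharp=(A\times A^\vee)^4$ has a principal polarization (Zarhin's trick, see
\cite[IX.1]{MB2}).

\item[(H3)] Let $M$ be the coarse moduli space of principally polarized abelian
varieties of a given dimension over $\bF_p(\mu_\ell)$, and let $M_\ell$ be the
fine moduli space with symplectic level $\ell$ structure. The map $M_\ell\to M$
is finite, and its geometric fibres are the orbits of the symplectic group.
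There are an integer $w$ and locally closed embeddings of $M$ and $M_\ell$ in
projective spaces such that, for a principally polarized $A$ over $\Omega(C)$,
the moduli maps from $C$ and from $C'$ have degrees $wh(A)$ and $wnh(A)$, see
\cite[V.2]{FC}.

\item[(H4)] Suppose that $K$ is finitely generated over an algebraically closed
field $k_1$, and that $A$ has good reduction outside a finite set
$Z'\subset C'(K)$. Let $\Theta$ be the vector bundle of $k_1$-derivations of
$\cO_{C'}$ which preserve the ideal of $Z'$. Then $H^1_\dR(A/L')$ extends to a
vector bundle $\cH_A$ on $C'$ which is stable under the action of $\Theta$
through the Gauss--Manin connection $\nabla$. It contains $\omega_A$ as a
subbundle, and $\cH_A/\omega_A$ is a subsheaf of $\Lie A^\vee$.
\end{itemize}

For principally polarized $A$, one gets (H4) by pullback from a toroidal
compactification of $M_\ell$, see \cite[VI.1.1]{FC}. In general one intersects
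$\cH_{A^\sharp}$ with the direct summand $H^1_\dR(A/L')$ of its generic fibre.

The following formula for the change of height is known; compare \cite{Ro} and
\cite{Yu}.

\begin{lem}\label{lem.isog}
Let $u:B\to A$ be an isogeny over $L'$ whose kernel is killed by the relative
Frobenius. Let $\fn\subset\Lie B$ be the subbundle with generic fibre
$\Lie(\Ker u)$. There is an exact sequence
\[
0\to(\fn^\vee)^{(p)}\to\omega_A\xrightarrow{u^*}\omega_B\to\fn^\vee\to0.
\]
In particular $\deg\omega_A=\deg\omega_B-(p-1)\deg\fn$.
\end{lem}

\begin{proof}
The subbundle $\fn$ is stable under the $p$-th power map. So it is the Lie
algebra of a finite flat subgroup scheme $\cN$ of height at most one in the
semi-abelian model of $B$. The quotient by $\cN$ is semi-abelian, hence it is
the model of $A$. Thus $\omega_A\to\omega_B$ is the co-Lie complex of $\cN$.
Locally $\cN$ is the spectrum of
$\cO_{C'}[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$. So the cokernel is $\fn^\vee$,
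and $x\mapsto x^p$ identifies $(\fn^\vee)^{(p)}$ with the kernel.
\end{proof}

To construct such isogenies with a given target, we use Dieudonn\'e theory. Let
$L$ be finitely generated over a perfect field of characteristic $p$. Choose a
Cohen ring of $L$ and a Frobenius lift $\sigma$. A Dieudonn\'e module is a
finite free module $\Lambda$ over this ring, with an integrable topologically
quasi-nilpotent connection and horizontal maps $F:\sigma^*\Lambda\to\Lambda$
and $V:\Lambda\to\sigma^*\Lambda$ satisfying $FV=p$ and $VF=p$.

\begin{theo}[{\cite[Main Theorem~1]{dJ}}]\label{thm.dJ}
The crystalline Dieudonn\'e functor is an anti-equivalence between
$p$-divisible groups over $L$ and Dieudonn\'e modules.
\end{theo}

If $\Lambda$ belongs to $A[p^\infty]$, then $\Lambda/p\Lambda=H^1_\dR(A/L)$
with its Gauss--Manin connection. On this space $F$ and $V$ are pullback by the
relative Frobenius and by the Verschiebung \cite{BBM}. In particular $F$ kills
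$H^0(A,\Omega^1_{A/L})^{(p)}$.

\begin{lem}\label{lem.descent}
Let $A$ be an abelian variety over $L$, and let $E\subset H^0(A,\Omega^1_{A/L})$
be a subspace which is stable under $\nabla$ and satisfies
$V(E)\subset E^{(p)}$. There is an isogeny $u:B\to A$ over $L$, with kernel
killed by the relative Frobenius, such that $E$ is the kernel of $u^*$ on
$H^0(A,\Omega^1_{A/L})$.
\end{lem}

\begin{proof}
Let $\Lambda'\subset\Lambda$ be the inverse image of $E$. It is stable under
the connection and under $V$, and $F(\sigma^*\Lambda')\subset p\Lambda$. By
Theorem~\ref{thm.dJ} it is the Dieudonn\'e module of a quotient $B$ of $A$ by a
finite subgroup scheme, and $p:\Lambda\to\Lambda'$ corresponds to an isogeny
$u:B\to A$. The map $F:\sigma^*\Lambda'\to\Lambda'$ factors through
$p:\Lambda\to\Lambda'$, so the relative Frobenius of $B$ kills $\Ker u$. The
kernel of $p:\Lambda/p\Lambda\to\Lambda'/p\Lambda'$ is $\Lambda'/p\Lambda=E$.
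\end{proof}

\medbreak

Finally we recall slopes. Let $E$ be a vector bundle of rank $r$ on $C'$. Its
Harder--Narasimhan filtration commutes with extension of $K$ and with finite
separable pullback. We write $\mu_{\max}(E)$ and $\mu_{\min}(E)$ for the
extreme slopes. For large $e$ the Harder--Narasimhan factors of $E^{(p^e)}$ are
strongly semistable \cite[Thm.~2.7]{La}. Dividing their slopes by $p^e$ and
repeating them according to rank, we get the {\em strong slopes}
\[
\lambda_{\max}(E)=\lambda_1(E)\ge\dots\ge\lambda_r(E)=\lambda_{\min}(E).
\]
They are independent of $e$, their sum is $\deg E$, and
$\mu_{\max}(E)\le\lambda_{\max}(E)$. Tensor products of strongly semistable
bundles are strongly semistable \cite{RR}, so
\begin{equation}\label{eq.tensor}
\mu_{\max}(E_1^\vee\otimes E_2)\le\lambda_{\max}(E_2)-\lambda_{\min}(E_1).
\end{equation}

\section{Proof of the main theorems}

We first assume Theorem~\ref{thm.height} and deduce Theorem~\ref{thm.main}. The
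deduction passes through a statement about curves of small defect.

\begin{theo}\label{thm.generic}
Fix $g,m\ge1$ and let $d$ be sufficiently large. If $C\in S_d(\Omega)$ and
$\delta(C/k)\le d/3$, then every abelian scheme $A$ of relative dimension $g$
over $C\cap U$ with $f(A)\le md$ comes from $U$.
\end{theo}

\begin{proof}[Reduction of Theorem~\ref{thm.main} to Theorem~\ref{thm.generic}]
For large $d$ every $C\in S_d(\Omega)$ meets $U$, and $\#(C\setminus U)=O(d)$.
Let $A$ be an abelian scheme of relative dimension $g$ over $C\cap U$ with
$f(A)\le md$. As $\delta(C/k)\le N_d$, Theorem~\ref{thm.height} gives an
isogenous $A_1$ whose height is bounded in terms of $d$. If $A_1^\sharp$ comes
from $U$, so does $A$. By \eqref{eq.cond} and (H3), $A_1^\sharp$ is described by
\begin{itemize}
\item a subgroup $G\subset\mathrm{Sp}_{16g}(\bF_\ell)$;
\item a connected $G$-covering $\pi:C'\to C$, \'etale over $U$, whose different
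has degree at most $8n_{8g}md$;
\item a $G$-equivariant map $\pi^{-1}(U)\to M_\ell$ whose degree is bounded in
terms of $d$.
\end{itemize}
Conversely, such data define by descent an abelian scheme of relative dimension
$8g$ over $C\cap U$. By \eqref{eq.cond} its conductor has degree at most $m'd$,
with $m'$ independent of $d$. Take $d$ so large that Theorem~\ref{thm.generic}
applies to $(8g,m')$.

For this $d$ the genus of $C'$ and the degrees of the maps are bounded. Hence
there is a $k$-scheme $T$ of finite type, carrying a family of such data, in
which all of them occur as geometric fibres. Let $T_{\mathrm{bad}}\subset T$ be
the set of points $t$ such that the abelian scheme attached to an algebraic
closure of $k(t)$ does not come from $U$. The property of coming from $U$ is
preserved by extension of $\Omega$.

Let $T_0$ be an irreducible component of the closure of $T_{\mathrm{bad}}$. We
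claim that its generic point lies in $T_{\mathrm{bad}}$. Otherwise we have, at
the geometric generic point, objects $Y$, $Y^\circ$, $B$ as in
Definition~\ref{def.comes}, a curve generically finite over $C$ mapping to
$Y^\circ$, and an isogeny over this curve. All of these are of finite
presentation, so they spread out over a variety dominating $T_0$. Then a dense
open subset of $T_0$ misses $T_{\mathrm{bad}}$, which is absurd.

By Theorem~\ref{thm.generic} the closure of the image of $T_0$ in $S_d$ has
codimension $>d/3$. We let $\Sigma_d$ be the union of these finitely many
closed subsets.
\end{proof}

Theorem~\ref{thm.generic} needs three lemmas. The first is an elementary
version, valid in every characteristic, of an extension theorem of Serrano
\cite{Ser}.

\begin{lem}\label{lem.extend}
Fix $c>0$ and let $d$ be sufficiently large. For $C\in S_d(\Omega)$, every
function $\varphi\in\Omega(C)$ of degree at most $cd$ is the restriction of a
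rational function on $X_\Omega$ whose polar divisor $\Gamma$ satisfies
$\Gamma\cdot H\le2c$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is not constant. Put $a=\lfloor d/2\rfloor$. For
large $d$ we have $h^0(X,\cO(aH))>cd$, and $H^1(X,\cO((a-d)H))=0$ by Serre
duality and Serre vanishing. Choose a non-zero section $s_1$ of $\cO(aH)$
vanishing on the polar divisor of $\varphi$ in $C$. Its restriction to $C$ is
non-zero because $a<d$. The section $\varphi\cdot s_1|_C$ is regular, and it
lifts to a section $s_0$ on $X_\Omega$.

Let $\Gamma_0$ and $\Gamma$ be the divisors of zeros and poles of $s_0/s_1$.
They are linearly equivalent and have no common component, so $\Gamma$ is nef.
As $\Gamma\le\operatorname{div}(s_1)$, we get $\Gamma^2\le a\,\Gamma\cdot H$.
Since $C$ is smooth,
\[
cd\ge\deg\varphi
=\Gamma\cdot C-\operatorname{length}(\Gamma_0\cap\Gamma\cap C)
\ge\Gamma\cdot C-\Gamma^2\ge(d-a)\,\Gamma\cdot H .\qedhere
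\]
\end{proof}

In the next two lemmas $k_1$ is algebraically closed,
$k\subset k_1\subset\Omega$, and $C\in S_d(\Omega)$ satisfies
\begin{equation}\label{eq.small}
d\ge2\delta(C/k_1)+1 .
\end{equation}
Since $N_d\ge d$, the curve $C$ is not defined over $k_1$. So $C\to X_{k_1}$ is
dominant, and restriction of functions makes $L_0=k_1(X)$ a subfield of
$\Omega(C)$.

\begin{lem}\label{lem.contact}
For every prime divisor $D\subset X_{k_1}$ there is a point
$x\in C\cap D_\Omega$ such that $(x,T_xC)$ lies over the generic point of the
bundle of tangent directions $\bP(T_X)|_D$.
\end{lem}

\begin{proof}
Put $\delta=\delta(C/k_1)$. Restriction to the normalization $\tilde D$ is a
linear projection from $|dH|$ onto a linear system on $\tilde D$. This system
has dimension at least $d$, as one sees from the forms of degree $d$ in two
sections of $\cO(H)$ whose ratio is not constant on $D$. So the divisor
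$C|_{\tilde D}$ generates a field of transcendence degree at least
$d-\delta\ge\delta+1$ over $k_1$. Hence $C\cap D_\Omega$ contains distinct
points $x_0,\dots,x_\delta$ over the generic point of $D$.

Suppose that none of them has the required property. Then all the pairs
$(x_i,T_{x_i}C)$ are defined over a field of transcendence degree at most
$\delta+1$ over $k_1$. They form a subscheme of $C$ of length $2\delta+2$. By
\eqref{eq.small} it imposes independent conditions on $|dH|$. Thus
\[
\trdeg\big(k_1([C])/k_1\big)\le(\delta+1)+N_d-(2\delta+2)<N_d-\delta,
\]
a contradiction.
\end{proof}

The following is a variant of the usual detection of ramification by curves,
see \cite[Lemma~5.1]{Dr}.

\begin{lem}\label{lem.unram}
Let $D$ and $x$ be as in Lemma~\ref{lem.contact}. A finite Galois extension
$L_1$ of $L_0$ contained in the completion of $\Omega(C)$ at $x$ is unramified
along $D$.
\end{lem}

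\begin{proof}
In the local ring of $D$ choose a uniformizer $z$ and an element $v$ which
restricts to a separating variable on $D$. By the choice of $x$, the completion
is $\Omega((z))$, and $\tau=(dv/dz)(x)\in\Omega$ is transcendental over
$k_1(D)$. The $z$-adic valuation defines a place of $L_1$ above $D$. Suppose
that its inertia group is not trivial, and let $L_2$ be the fixed field. The
inertia group is solvable. So $L_1$ contains a cyclic extension of $L_2$ of
prime degree $l$ which is not unramified at this place.

If $l\ne p$, this extension is generated by an $l$-th root of an element of
valuation prime to $l$. There is no such root in $\Omega((z))$.

If $l=p$, it is generated by an element $t$ with $t^p-t=uz^{-j}$, where
$u\in L_2$ is a unit and $j>0$. Choose $j$ minimal. Since $t\in\Omega((z))$, we
have $p\mid j$, and $t$ has a pole of order $j/p$. By minimality the residue
class of $u$ is not a $p$-th power, so $\partial u/\partial v$ is a unit. Write
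$u=u_0+u_1z+\cdots$ in $\Omega[[z]]$. Then $u_0$ is algebraic over $k_1(D)$,
while
\[
u_1=\frac{\partial u}{\partial z}(x)+\tau\,\frac{\partial u}{\partial v}(x)
\]
is transcendental over $k_1(D)$. On the other hand $u_1$ is the coefficient of
$z^{1-j}$ in $t^p-t$. This coefficient is zero unless $p=j=2$, and in that case
its square is $u_0$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.generic}]
By Theorem~\ref{thm.height} and (H2), we may replace $A$ by a principally
polarized abelian scheme over $C\cap U$ of relative dimension $8g$ with
$h(A)=O(d)$. Let $\Phi\in M(\Omega(C))$ be its moduli point. By (H3) its affine
coordinates are functions of degree $O(d)$ on $C$. Lemma~\ref{lem.extend}
extends them to rational functions on $X_\Omega$ whose divisors of zeros and
poles have degree bounded independently of $d$.

Effective divisors of bounded degree form a family of finite type over $k$, and
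a function is determined up to a scalar by its divisor. So these functions are
defined over an algebraically closed subfield $k_1\subset\Omega$ with
$\trdeg(k_1/k)$ bounded independently of $d$. By \eqref{eq.defect}, condition
\eqref{eq.small} holds for large $d$. We conclude that
\[
\Phi\in M(L_0),\qquad L_0=k_1(X)\subset\Omega(C).
\]

Let $C'\to C$ be the covering defined by $A[\ell]$, and let
$y\in M_\ell(\Omega(C'))$ be the point given by $A$ and a level structure. The
field $L_1=L_0(y)\subset\Omega(C')$ is finite over $L_0$. It is normal, because
the conjugates of $y$ are translates of $y$ under the symplectic group. Replace
$A$ by $A^{(q)}$, where $q$ is a large power of $\#\bF_p(\mu_\ell)$. This
raises the coordinates of $y$ to the $q$-th power and does not change the
isogeny class or $C'$. Thus we may assume that $L_1/L_0$ is Galois. Let $Y$ be
the normalization of $U_{k_1}$ in $L_1$.

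Let $D\subset X_{k_1}$ be a prime divisor meeting $U$. Choose $x$ as in
Lemma~\ref{lem.contact} and $x'\in C'$ above it. Since $x$ lies in $U$, the map
$C'\to C$ is \'etale at $x'$. By Lemma~\ref{lem.unram}, $L_1$ is unramified
along $D$. Moreover $y\in M_\ell(\cO_{C',x'})$, and $L_1\cap\cO_{C',x'}$ is the
local ring of a prime divisor of $Y$ above $D$. So the rational map
$y:Y\dashrightarrow M_\ell$ is defined at the generic point of this divisor.
The conjugates of $y$ are translates of $y$, so the same holds for every prime
divisor above $D$.

By purity of the branch locus, $Y\to U_{k_1}$ is finite \'etale. The map $y$ is
defined on the complement $Y^\circ$ of finitely many closed points. Let $B$ be
the pullback to $Y^\circ$ of the universal abelian scheme. Its pullback along
$L_1\subset\Omega(C')$ is the generic fibre of $A$ over $C'$. After extending
scalars to $\Omega$, we see that $A$ comes from $U$.
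\end{proof}

\bigskip

We still have to prove Theorem~\ref{thm.height}. It follows from the next two
statements, whose proofs are given afterwards. In both, the derivations are
allowed to act non-trivially on the field of constants $K$.

\begin{lem}\label{lem.tangent}
There is a constant $c_X>0$, depending only on $X$ and $H$, with the following
property. Let $k_1\supset k$ be algebraically closed, let $K$ be finitely
generated over $k_1$, and let $C\in S_d(K)$. Assume that $K$ is separable over
$k_1([C])$. Then the vector bundle $\cT$ of $k_1$-derivations of $\cO_C$
satisfies
\[
\mu_{\min}(\cT)\ge-2\delta(C/k_1)-c_Xd .
\]
\end{lem}

\begin{prop}\label{prop.height}
Let $K$ be finitely generated over an algebraically closed field
$k_1\supset k$. Let $C'\to C$ be a Galois covering of smooth projective
geometrically connected curves over $K$, with function fields $L'/L$. Let $A$
be an abelian variety of dimension $g$ over $L$ such that $A_{L'}$ has rational
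$\ell$-torsion and good reduction outside a finite set $Z'\subset C'(K)$.
Define $\Theta$ as in {\rm(H4)}, and let $\nu\ge0$ satisfy
$\mu_{\min}(\Theta)\ge-\nu$. Then $A$ has an isogeny of $p$-power degree over
$L$ to an abelian variety $A_1$ such that, on $C'$,
\[
\deg\omega_{A_1}\le g^2p^g\nu .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.height}]
We use the notation of \eqref{eq.cond} and put $f=f(A)$. The first step is to
enlarge $k$ so that the local structure of $\pi:C'\to C$ becomes constant.

For $x\in Z$ choose a function $v\in k(X)$ such that $z=v-v(x)$ is a
uniformizer of $C$ at $x$. The completion of $C'$ at a point above $x$ is
generated over $\Omega[[z]]$ by a root $t$ of an Eisenstein polynomial $P_x$ of
degree $e_x$, and $P_x'(t)$ has valuation $r_x\le e_xf_x$. By Hensel's lemma we
get the same extension after truncating the coefficients of $P_x$ modulo
$z^{2f_x+1}$. Then $P_x$ involves at most $2e_xf_x$ elements of $\Omega$. Let
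$k_1$ be the algebraic closure of the field generated over $k$ by these
elements and by the coordinates of the points $x\in Z$. We have
$\trdeg(k_1/k)\le4nf$, so
\begin{equation}\label{eq.newdefect}
\delta(C/k_1)\le\delta(C/k)+4n_gf .
\end{equation}

Next we descend $A$ to a separable extension of $K_0=k_1([C])$. The abelian
scheme extending $A$ over $C\setminus Z$ is defined over a finitely generated
extension $K_1\subset\Omega$ of $K_0$. Choose a transcendence basis of
$K_1/K_0$, and let $K$ be the separable closure in $K_1$ of the field it
generates. Then $K/K_0$ is separable, and $K_1^{p^e}\subset K$ for large $e$.
After replacing $A$ by the isogenous variety $A^{(p^e)}$, which has the same
$\ell$-torsion, we may assume that $A$ comes from an abelian scheme over
$(C\setminus Z)_K$.

Put $L=K(C)$ and $L'=L(A[\ell])$. After a finite separable extension of $K$ we
may assume that $K$ is algebraically closed in $L'$. For $x\in Z$ the \'etale
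algebras
\begin{equation}\label{eq.local}
L'\otimes_LK((z))\qquad\text{and}\qquad
\big(K((z))[t]/(P_x)\big)^{n/e_x}
\end{equation}
become isomorphic over $\Omega((z))$. Consider the union of the fields
$K'((z))$ for $K'/K$ finite. It is henselian, with uniformizer $z$ and
algebraically closed residue field. So its finite separable extensions are
given by Eisenstein polynomials and remain fields over $\Omega((z))$. Hence the
algebras \eqref{eq.local} are isomorphic over this union. Purely inseparable
extensions do not affect isomorphisms of \'etale algebras. After another finite
separable extension of $K$, we may therefore assume that they are isomorphic
over $K((z))$.

From now on $C$ and $C'$ denote the regular projective curves over $K$ with
function fields $L$ and $L'$. The completed local rings of $C'$ above $x\in Z$
are $K[[t]]$, and $z\in k_1[[t]]$. So $C'$ is smooth over $K$, and the reduced
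inverse image $Z'$ of $Z$ consists of $K$-rational points. Over $K[[z]]$ the
bundle $\cT$ is generated by $\partial/\partial z$ and by the $k_1$-derivations
of $K$ acting on coefficients. As $z\in k_1[[t]]$, the latter extend to
$K[[t]]$ by acting on coefficients, while
$\partial/\partial z=(dz/dt)^{-1}\partial/\partial t$. This gives an inclusion
of vector bundles of the same rank
\[
(\pi^*\cT)(-R-Z')\subset\Theta .
\]
By \eqref{eq.cond} we have $\deg(R+Z')\le2nf$. So Lemma~\ref{lem.tangent} gives
\[
\mu_{\min}(\Theta)\ge-n\,\big(2\delta(C/k_1)+c_Xd+2f\big).
\]
Proposition~\ref{prop.height} now provides $A_1$ with
$h(A_1)\le g^2p^g\big(2\delta(C/k_1)+c_Xd+2f\big)$. Together with
\eqref{eq.newdefect} this proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.tangent}]
Put $\delta=\delta(C/k_1)$ and $e=d^2H^2$. Let $\gamma$ be the genus of $C$.
Choose $c_0$, independent of $d$, such that $N_d$ and $\gamma$ both differ from
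$e/2$ by at most $c_0d$. Let $W_0$ be the space of $k_1$-derivations of $K$,
and let $\cN=\cO_C(dH)$ be the normal bundle. Differentiating the equation of
$C$ gives a linear map $W_0\to H^0(C,\cN)$, and
\[
\cT=\Ker\big(T_X|_C\oplus(W_0\otimes\cO_C)\to\cN\big).
\]
The tangent space of $|dH|$ at $[C]$ injects into $H^0(C,\cN)$. So by
separability the image $W$ of $W_0$ has dimension $N_d-\delta$. To estimate
slopes we extend all these bundles to an algebraic closure of $K$.

The bundle $\cT$ is an extension of $W_0\otimes\cO_C$ by $T_C$. If $W=0$, then
$\delta=N_d$, and we get
$\mu_{\min}(\cT)\ge-2\gamma\ge-2\delta-4c_0d$. So assume $W\ne0$. Let $\Delta$
be the base divisor of $W$, and put $\cK=\Ker(W\otimes\cO_C\to\cN)$. We claim
that every subbundle $S\subset\cK$ of corank $s\ge0$ satisfies
\begin{equation}\label{eq.sub}
-\deg S\ge e-2(c_0d+\delta+s+1).
\end{equation}

We argue as Paranjape and Ramanan do in \cite{PR}. The rank of $S$ is
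$r=N_d-\delta-s-1$. Suppose $r>0$. The bundle $S^\vee$ is globally generated,
hence generated by $r+1$ general sections. Dualizing, we get an exact sequence
\[
0\to S\to\cO_C^{\,r+1}\to\det S^\vee\to0 .
\]
Since $H^0(S)\subset H^0(\cK)=0$, we have $h^0(\det S^\vee)\ge r+1$. Clifford's
theorem and Riemann--Roch give $-\deg S\ge\min(2r,r+\gamma)$. This also holds
for $r=0$, and it implies \eqref{eq.sub}.

We have $\deg\cK=\deg\Delta-e$. Applying \eqref{eq.sub} with $s=0$ and then
with $s\ge1$, we find
\[
\deg\Delta\le2(c_0d+\delta+1),\qquad
\mu_{\min}(\cK)\ge-2(c_0d+\delta+2).
\]
The kernel of $\cT\to T_X|_C$ is the sum of $\cK$ and a trivial bundle. Its
image is the inverse image of $\cN(-\Delta)$, so it contains
$T_X|_C(-\Delta)$. If $T_X(c_1H)$ is globally generated, the image therefore
has $\mu_{\min}\ge-c_1dH^2-\deg\Delta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.height}]
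We begin with two consequences of the bound on $\Theta$. The second is proved
by the usual Cartier descent argument, as in \cite[\S2]{La}.

\begin{claim}\label{claim.gap}
Let $E$, $E_1$, $E_2$ be vector bundles on $C'$.
\begin{itemize}
\item[(1)] If $\lambda_{\min}(E_1)>\lambda_{\max}(E_2)+\nu$, then
$\Hom(\Theta\otimes E_1,E_2)=0$.
\item[(2)] If $\lambda_i(E)>\lambda_{i+1}(E)+\nu$, then $E$ has a unique
subbundle with strong slopes $\lambda_1(E),\dots,\lambda_i(E)$ whose quotient
has the remaining strong slopes.
\end{itemize}
\end{claim}

Part (1) follows from \eqref{eq.tensor} and $\mu_{\min}(\Theta)\ge-\nu$. For
(2), such a subbundle exists in $E^{(p^e)}$ for large $e$. If $e\ge1$, it is
stable under the canonical connection by (1). The generic fibre of $\Theta$
consists of all derivations of $L'$, because $k_1$ is perfect. So by Cartier
descent the subbundle comes from $E^{(p^{e-1})}$. Descending induction gives
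existence, and uniqueness follows from \eqref{eq.tensor}. This proves the
claim.

\medbreak

By (H1) we may assume that $\deg\omega_A$ is minimal among the abelian
varieties over $L$ which are related to $A$ by an isogeny of $p$-power degree.
Then $A^\vee$ is minimal in the same sense. The subbundles of $\Lie A$ and
$\omega_A$ given by Claim~\ref{claim.gap}(2) are unique, hence stable under
$\mathrm{Gal}(L'/L)$. So their generic fibres are defined over $L$.

We first show
\begin{equation}\label{eq.lie}
\lambda_{\max}(\Lie A)\le(g-1)\nu\qquad\text{and}\qquad
\lambda_{\max}(\Lie A^\vee)\le(g-1)\nu ,
\end{equation}
by dividing out a positive part of the Lie algebra, as in \cite{Ro} and
\cite{Yu}. By symmetry it suffices to treat $A$. Suppose that the inequality
fails. Let $i$ be the first index at which the strong slopes of $\Lie A$ drop
by more than $\nu$, and put $i=g$ if there is none. Then $\lambda_i(\Lie A)>0$.
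Let $\fn\subset\Lie A$ be the corresponding subbundle of rank $i$. The Lie
algebra is commutative, so the $p$-th power map gives a linear map
$\fn^{(p)}\to(\Lie A)/\fn$. It vanishes by \eqref{eq.tensor}. Thus the generic
fibre of $\fn$ is the Lie algebra of a subgroup scheme of $A$ of height one,
defined over $L$. As $\deg\fn>0$, Lemma~\ref{lem.isog} shows that the quotient
contradicts minimality. This proves \eqref{eq.lie}.

Now write $\lambda_i=\lambda_i(\omega_A)$ and put $\lambda_{g+1}=0$. We show
\begin{equation}\label{eq.rec}
\lambda_i\le p\max(\lambda_{i+1},0)+g\nu\qquad\text{for }1\le i\le g .
\end{equation}
Suppose that this fails for some $i$. Let $E\subset\omega_A$ be the subbundle
with strong slopes $\lambda_1,\dots,\lambda_i$. It is given by
Claim~\ref{claim.gap}(2) if $i<g$, and it is $\omega_A$ if $i=g$. By (H4) and
\eqref{eq.lie},
\[
\lambda_{\max}(\cH_A/E)\le\max\big(\lambda_{i+1},(g-1)\nu\big)<\lambda_i-\nu .
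\]
By Claim~\ref{claim.gap}(1), the linear map $\Theta\otimes E\to\cH_A/E$ induced
by $\nabla$ vanishes. So $E$ is stable under $\nabla$. The Verschiebung extends
to the semi-abelian models and induces $V:\omega_A\to\omega_A^{(p)}$. Since
$\lambda_i>p\lambda_{i+1}$, the resulting map $E\to(\omega_A/E)^{(p)}$ vanishes
by \eqref{eq.tensor}. So $V(E)\subset E^{(p)}$.

Apply Lemma~\ref{lem.descent} to the generic fibre of $E$, descended to $L$. We
get an isogeny $u:B\to A$ over $L$ whose kernel is killed by the relative
Frobenius. The kernel of $u^*:\omega_A\to\omega_B$ is $E$, since both are
subbundles and they agree generically. In the notation of Lemma~\ref{lem.isog}
we have $E\cong(\fn^\vee)^{(p)}$, and hence
\[
\deg\omega_A=\deg\omega_B+\Big(1-\frac1p\Big)\deg E>\deg\omega_B .
\]
This contradicts minimality and proves \eqref{eq.rec}.

Finally \eqref{eq.rec} gives
$\lambda_1\le(1+p+\dots+p^{g-1})g\nu\le p^gg\nu$. Therefore
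$\deg\omega_A\le g\lambda_1\le g^2p^g\nu$.
\end{proof}

\end{document}
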